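# A short proof of the $p$-adic rigidity of two cohomology classes for $GL(3)$

Claude

*Autonomous unpublished manuscript*

The paper [Ash-Pollack-Stevens 08], cited below as [APS], shows that an ordinary Hecke eigenclass for a congruence subgroup of $SL(3,\mathbb Z)$ need not move in a $p$-adic family of classical eigenclasses. Its main result (Theorem 9.4) concerns the cuspidal classes found in [Ash-Grayson-Green 84]: those of level 89 are $3$-adically rigid, and those of level 61 are $5$-adically rigid. This follows from a criterion (Theorem 8.4 and Corollary 8.5 there), which says that a non-rigid class is congruent to cuspidal classes in all weights $(2h,h,0)$ with $h$ in a residue class. We give a shorter proof of the criterion (Theorem 6.1), and hence of the rigidity theorem (Theorem 7.1).

The proof in [APS] starts from the control theorem of [Ash-Stevens 97] for cohomology with coefficients in $p$-adic measures. It then proves a specialization theorem for Hecke algebras, constructs an eigenvariety, and studies the dimensions of its components. Finally it removes $p$ from the level by a calculation in the principal series and the Bernstein–Zelevinsky irreducibility criterion. We use none of these steps, and we do not reprove the statements about the eigenvariety.

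Our argument takes place in the finite-dimensional representations $V_g$ of highest weight $(2g,g,0)$. The highest matrix coefficient of $V_g$ is $\delta^g$, for a function $\delta$ independent of $g$. The ordinary cochains are generated by the highest weight vector and detected by the highest weight coordinate. So the differential on them has the same rank as a matrix of fixed size whose entries are Iwasawa functions of $g$. Such a rank drops at only finitely many $g$. The same coefficient $\delta^g$ also removes $p$ from the level.

Several ingredients are borrowed. The plan of testing a single self-dual weight is that of [APS]; for Bianchi forms see [Calegari-Mazur 09] and [Serban 19]. The ordinary projector, and the use of the highest weight line modulo $p$ to compare weights, are due to Hida (see [Hida 95]). Lifting Hecke operators to finite complexes is a device of Ash and Stevens, also used in [Urban 11] and [Hansen 17]. The semicontinuity in Theorem 2.1 is a familiar consequence of control theorems, such as the derived ones in [Khare-Thorne 17] and [Rockwood 21]. Our contribution is its direct proof, with no infinite-level or infinite-dimensional coefficient module, together with the resulting short route to rigidity.

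Like the original proof, ours needs numerical data for the two examples. We quote the following machine calculations and have not repeated them. They are the only results we take from [APS].

**Computational Results 0.1.** *Let $(N,p)=(89,3)$ or $(61,5)$.*

1. *The two eigenclasses in $H^3_{cusp}(\Gamma_0(N),\mathbb C)$ are $p$-ordinary, and their Hecke polynomials at $2$ are irreducible modulo $p$* (the tables of [Ash-Grayson-Green 84], as read in [APS, §9]).
2. $H^3_{cusp}(\Gamma_0(N),V_{p-1})=0$ ([APS, Computational Results 0.1]).

Sections 1 and 2 prove the semicontinuity theorem. Sections 3 and 4 recall the definition of rigidity and two standard facts about automorphic cohomology. Section 5 passes to level prime to $p$. The criterion is proved in Section 6 and applied in Section 7.

## Section 1: Highest Weight Lattices and Hecke Operators

Fix a prime $p$ and a positive integer $N$ prime to $p$. Let $\Gamma=\Gamma_0(N)$ consist of the matrices in $SL(3,\mathbb Z)$ with top row $\equiv(*,0,0)$ modulo $N$. Let $I\subset GL(3,\mathbb Z_p)$ be the group of matrices that are upper triangular modulo $p$, and put
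$$\Delta=\Gamma\cap I,\qquad \pi=\operatorname{diag}(1,p,p^2).$$
Let $S$ be the monoid generated by $\pi$ and $GL(3,\mathbb Z_p)$, and $\Sigma$ the submonoid generated by $\pi$ and $I$. All actions are on the right, and operators are composed from left to right.

For a dominant integral weight $\lambda=(a,b,c)$, let $V_\lambda$ be the irreducible representation of $GL(3,\mathbb Q_p)$ of highest weight $\lambda$. We normalize the action of $S$ on $V_\lambda$ by multiplying the action of $\pi$ by $p^{-b-2c}$. This is consistent, because the determinant of an element of $S$ determines its number of factors $\pi$. The intersection of $V_\lambda$ with
$$(\mathbb Z_p^3)^{\otimes(a-b)}\otimes(\wedge^2\mathbb Z_p^3)^{\otimes(b-c)}\otimes{\det}^c$$
is then an $S$-stable lattice.

We write $\lambda(g)=(2g,g,0)$ and $V_g=V_{\lambda(g)}$ for $g\ge0$. Explicitly, let $E=\mathbb Z_p^3\otimes\wedge^2\mathbb Z_p^3$, with its standard basis, and let $u=e_1\otimes(e_1\wedge e_2)$. Then $V_g$ is the subrepresentation of $E^{\otimes g}\otimes\mathbb Q_p$ generated by $v=u^{\otimes g}$, and the lattice is $L_g=V_g\cap E^{\otimes g}$.

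Let $\varepsilon:L_g\to\mathbb Z_p$ be the coefficient of $v$ in the standard basis of $E^{\otimes g}$. For $\sigma\in S$, let $\delta(\sigma)$ be the coefficient of $u$ in $u\sigma$. Thus
$$\delta(\gamma)=\gamma_{11}(\gamma_{11}\gamma_{22}-\gamma_{12}\gamma_{21})\qquad\text{for }\gamma\in GL(3,\mathbb Z_p).$$

**Lemma 1.1.** *Let $w\in L_g$.*

(a) *If $\sigma\in S$, then $\varepsilon(v\sigma)=\delta(\sigma)^g$.*

(b) *If $\sigma\in\Sigma$, then $\delta(\sigma)\in\mathbb Z_p^\times$ and $\varepsilon(w\sigma)\equiv\varepsilon(w)\delta(\sigma)^g \pmod p$.*

(c) *If $\sigma\in\Sigma\pi\Sigma$, then $w\sigma\equiv\varepsilon(w)\,v\sigma \pmod{pL_g}$.*

**Proof.** Part (a) holds because $v\sigma=(u\sigma)^{\otimes g}$.

Let $E'\subset E$ be the span of the basis vectors other than $u$. The normalized $\pi$ fixes $u$ and maps $E'$ into $pE'$. An element of $I$ preserves $E'+pE$ and acts on $E/(E'+pE)$ by a unit. Taking tensor powers gives (b), and also gives
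$$w\pi\equiv\varepsilon(w)v\pmod{pL_g}.$$

For (c), write $\sigma=\sigma_1\pi\sigma_2$ and $w'=w-\varepsilon(w)v$. Then $\varepsilon(w'\sigma_1)\equiv0$ by (b), so $w'\sigma_1\pi\in pL_g$. ∎

The trivial module $\mathbb Z$ has a resolution $F_\bullet$ by finitely generated free $\mathbb Z[\Delta]$-modules ([Borel-Serre 73]; [Brown 82, Chapter VIII]). Choose bases. For any $S$-module $M$, the cochains $\operatorname{Hom}_\Delta(F_i,M)$ are then the row vectors $M^{b_i}$. The differential is right multiplication by a matrix $d_i$ over $\mathbb Z[\Delta]$.

**Lemma 1.2.** *For $s\in S\cap GL(3,\mathbb Q)$, the Hecke operator $[\Delta s\Delta]$ on $H^*(\Delta,M)$ is induced by a cochain map given by matrices over $\mathbb Z[\Delta s\Delta]$ that do not depend on $M$.*

**Proof.** Write $\Delta s\Delta=\coprod_j\Delta s_j$. The bimodule $\mathbb Z[\Delta s\Delta]$ is free as a left $\mathbb Z[\Delta]$-module, so $F_\bullet\otimes_\Delta\mathbb Z[\Delta s\Delta]$ resolves $\mathbb Z[\Delta\backslash\Delta s\Delta]$. Lift the map $1\mapsto\sum_j\Delta s_j$ to a chain map
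$$\theta:F_\bullet\to F_\bullet\otimes_\Delta\mathbb Z[\Delta s\Delta].$$
Send a cochain $c$ to the composite of $\theta$ with $x\otimes\sigma\mapsto c(x)\sigma$. This map has the required form.

Its effect on cohomology is independent of the resolution and of the lift. On a resolution by free $\mathbb Z[GL(3,\mathbb Q)]$-modules we may take $\theta(x)=\sum_jxs_j^{-1}\otimes s_j$, which gives the usual Hecke operator. ∎

Let $\mathcal H$ be the polynomial ring over $\mathbb Z_p$ in the commuting operators $U=[\Delta\pi\Delta]$ and $T(\ell,k)$, for primes $\ell\nmid Np$ and $1\le k\le3$. Here $T(\ell,k)$ is the double coset of $\operatorname{diag}(1,\dots,\ell)$ with $k$ entries $\ell$. The space $H^*(\Delta,V_\lambda)$ is finite-dimensional and vanishes in degrees above $5$. The ring $\mathcal H$ preserves a lattice in it, so all eigenvalues are integral.

## Section 2: $p$-Adic Interpolation of a Matrix Coefficient

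Put $q=p-1$ if $p$ is odd, and $q=2$ if $p=2$. Fix $g_0\ge0$ and let
$$\mathcal G=\{g\ge0: g\equiv g_0\bmod q\}.$$
For $t\in\mathcal H$, let $H^i(g)^t$ be the largest $t$-stable subspace of $H^i(\Delta,V_g)$ on which every eigenvalue of $t$ is a $p$-adic unit.

**Theorem 2.1.** *Let $t\in U\mathcal H$, $h\in\mathcal G$ and $i\ge0$. Then*
$$\dim H^i(g)^t\le\dim H^i(h)^t$$
*for all but finitely many $g\in\mathcal G$.*

Call a function $\mathcal G\to\mathbb Z_p$ an *Iwasawa function* if it is the pointwise limit of a sequence of finite sums $\sum_jc_jz_j^{\,g}$, with $c_j\in\mathbb Z_p$ and $z_j\in\mathbb Z_p^\times$. These functions form a ring.

**Lemma 2.2.** *A nonzero Iwasawa function has finitely many zeros.*

**Proof.** The $q$-th powers in $\mathbb Z_p^\times$ form a group isomorphic to $\mathbb Z_p$; let $\kappa$ be a topological generator. The elements $x_g=\kappa^{(g-g_0)/q}-1$ of $p\mathbb Z_p$ are distinct. If $z^q=\kappa^a$, then $z^g=z^{g_0}(1+x_g)^a$. So each finite sum has the form $g\mapsto F(x_g)$ with $F\in\mathbb Z_p[[X]]$.

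The same holds for a pointwise limit, because $\mathbb Z_p[[X]]$ is compact and evaluation at $x_g$ is continuous. Now apply the Weierstrass preparation theorem. ∎

**Proof of Theorem 2.1.** By Lemma 1.2, $t$ lifts to a cochain map $\Theta$ given by matrices independent of $g$. Since $U$ divides $t$, we may take their entries in $\mathbb Z_p[\Sigma\pi\Sigma]$.

On the finite free $\mathbb Z_p$-module $C^i=L_g^{b_i}$, the powers $\Theta^{n!}$ converge to an idempotent $e$. It commutes with $d$, and the complex $C^\bullet e\otimes\mathbb Q_p$ has cohomology $H^*(g)^t$. Hence
$$\dim H^i(g)^t=\operatorname{rank}(C^ie)-\operatorname{rank}(d_i|C^ie)-\operatorname{rank}(d_{i-1}|C^{i-1}e).\tag{1}$$
We show that the first rank is constant on $\mathcal G$, and that each of the others is, for almost all $g$, at least its value at $h$. We drop the index $i$.

For a matrix $A$ over $\mathbb Z_p[\Sigma]$, let $A(g)$ be the matrix over $\mathbb Z_p$ obtained by replacing each $\sigma\in\Sigma$ by $\delta(\sigma)^g$. Define $\iota:\mathbb Z_p^b\to C$ by $\iota(a_1,\dots,a_b)=(a_1v,\dots,a_bv)$, and apply $\varepsilon$ coordinatewise. For $w\in C$, the three parts of Lemma 1.1 give
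$$\varepsilon(\iota(a)A)=aA(g),\tag{2}$$
$$\varepsilon(wA)\equiv\varepsilon(w)A(g)\pmod p,\tag{3}$$
$$we\equiv\iota(\varepsilon(w))\,e\pmod{pC}.\tag{4}$$
For (4), apply Lemma 1.1(c) to $\Theta^{n!}$ and pass to the limit.

Congruence (4) has two consequences.

(i) The map $a\mapsto\iota(a)e$ from $\mathbb Z_p^b$ to $Ce$ is onto modulo $p$. By Nakayama's lemma it is onto.

(ii) If $w\in Ce$ and $\varepsilon(w)\equiv0$ modulo $p$, then $w=we\in pC$, so $w\in pCe$. Thus $\varepsilon:Ce\to\mathbb Z_p^b$ is injective modulo $p$, and hence injective.

By (3), the image of $Ce$ in $\mathbb F_p^b$ is the row space of $\Theta(g)^{n!}$ modulo $p$, for large $n$. The matrix $\Theta(g)$ modulo $p$ is the same for all $g\in\mathcal G$. So (ii) shows that $\operatorname{rank}(Ce)$ is constant on $\mathcal G$.

By (i) and (ii), the rank of $d$ on $Ce$ equals the rank of the map $a\mapsto\varepsilon(\iota(a)ed)$. By (2), the matrix of this map is
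$$D(g)=\lim_{n\to\infty}(\Theta^{n!}d)(g),$$
where the product $\Theta^{n!}d$ is formed over $\mathbb Z_p[\Sigma]$. The entries of $D$ are Iwasawa functions, and so are its minors. By Lemma 2.2, a minor that is nonzero at $h$ is nonzero at all but finitely many $g$. So $\operatorname{rank}D(g)\ge\operatorname{rank}D(h)$ for all but finitely many $g$, and the theorem follows from (1). ∎

## Section 3: Eigenpackets, Twists and Rigidity

We recall the notions of [APS, §3], recording the weight separately from the Hecke algebra.

**Definition 3.1.** An *eigenpacket* with values in a topological $\mathbb Z_p$-algebra $A$ is a homomorphism $\varphi:\mathcal H\to A$ together with a *weight*, which is a triple $(\chi_1,\chi_2,\chi_3)$ of continuous characters $\mathbb Z_p^\times\to A^\times$. Its *twist* by a character $\chi$ is obtained by multiplying each $\chi_j$ by $\chi$ and each $\varphi(T(\ell,k))$ by $\chi(\ell)^k$, leaving $\varphi(U)$ unchanged.

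A $\overline{\mathbb Q}_p$-valued eigenpacket is *arithmetic* if its weight is a dominant integral $\lambda$ and it occurs in $H^*(\Delta,V_\lambda)\otimes\overline{\mathbb Q}_p$. It is *ordinary* if $\varphi(U)$ is a unit. Twisting by $z\mapsto z^c$, for $c\in\mathbb Z$, preserves arithmeticity, since it amounts to tensoring $V_\lambda$ with $\det^c$.

The reduction of an arithmetic $\varphi$ is a map $\mathcal H\to\overline{\mathbb F}_p$, whose kernel is a maximal ideal $\mathfrak m_\varphi$. Two arithmetic eigenpackets are *congruent* if they have the same maximal ideal and their weights agree modulo $p$ as characters.

Now let $A$ be an integral domain that is either a $\mathbb Q_p$-affinoid algebra or a complete noetherian local $\mathbb Z_p$-algebra with finite residue field. A *point* $y$ is a continuous homomorphism $A\to\overline{\mathbb Q}_p$. Given an $A$-valued $\varphi$, we call $y$ arithmetic if the specialization $\varphi_y$ is arithmetic.

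**Definition 3.2.** A *deformation* of an arithmetic eigenpacket $\varphi_0$ is an $A$-valued eigenpacket $\varphi$ with a point $x$ such that $\varphi_x=\varphi_0$.

It is *arithmetic* if the arithmetic points are Zariski dense in the affinoid neighborhoods of $x$.

It is a *twist deformation* if $\varphi$ is the twist, by a character trivial at $x$, of an eigenpacket with values in a finite extension of $\mathbb Q_p$ contained in $A[1/p]$. The point $x$ then identifies that eigenpacket with $\varphi_0$.

We call $\varphi_0$ *rigid* if all its arithmetic deformations are twist deformations.

We use only the following property of an arithmetic deformation.

**(D)** *Let $f\in A$ satisfy $|f(x)|=1$. An element of $A$ that vanishes at all arithmetic points $y$ with $|f(y)|=1$ is zero.*

Indeed, the locus $|f|=1$ contains an affinoid neighborhood $Z$ of $x$. The map $A\to\mathcal O(Z)$ is injective, because the noetherian domain $A$ embeds in the completed local ring at $x$. (For local $A$, the completed local rings of $A[1/p]$ and of its rigid space agree by [de Jong 96, Lemma 7.1.9].)

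## Section 4: Cuspidality

Fix an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$. An arithmetic eigenpacket is *cuspidal* if it occurs in the cuspidal cohomology. The Hecke polynomial at $\ell$ is
$$P_\ell(X)=1-T(\ell,1)X+\ell\,T(\ell,2)X^2-\ell^3T(\ell,3)X^3.$$
We need two standard facts, both valid for $\Delta$ and for $\Gamma$.

**(A)** *The cuspidal cohomology with coefficients in $V_{(a,b,c)}$ vanishes unless $a+c=2b$. Every system of eigenvalues in it occurs in degree $3$.*

See [Borel-Wallach 00, II.6.12] and [Clozel 90, §3.5].

**(B)** *Suppose a system of eigenvalues occurs in the cohomology with coefficients in $V_\lambda$, but not in the cuspidal cohomology. Then there are an integer $j$ and a Dirichlet character $\eta$ modulo $N$ such that $\eta(\ell)\ell^j$ is a root of its Hecke polynomial for all $\ell\nmid Np$. If $N$ is squarefree, then $\eta$ is trivial.*

This is the decomposition of cohomology by cuspidal support ([Franke 98, Theorem 18]; [Franke-Schwermer 98, Theorem 2.3]). Every proper Levi subgroup of $GL(3)$ has a factor $GL(1)$, and the inducing character on that factor supplies the root. The exponent is an integer because the infinitesimal character is integral. The character is unramified at each prime where the level contains an Iwahori subgroup.

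Let $m$ be the least common multiple of $p-1$ and the orders of the characters $\eta$ allowed in (B). Thus $m=p-1$ when $N$ is squarefree. Put
$$R_\ell=\prod_{\zeta^m=1}P_\ell(\zeta)\in\mathcal H .$$
Each number $\eta(\ell)\ell^j$ is congruent to an $m$-th root of unity. So (B) has the following consequence.

**Lemma 4.1.** *A system of eigenvalues in the cohomology of $\Delta$ or $\Gamma$ that sends some $R_\ell$ to a unit is cuspidal.* ∎

**Definition 4.2.** An arithmetic eigenpacket $\varphi$ is *quasicuspidal* if $\varphi(R_\ell)$ is a unit for some $\ell\nmid Np$.

**Remark 4.3.** The definition in [APS] asks that $\varphi(P_\ell)$ be irreducible over the residue field of a coefficient field $K$. An irreducible cubic has no root in that residue field. So their condition implies ours whenever $N$ is squarefree, and in particular in the two examples.

For other $N$ it implies ours when $K$ contains the values of the Dirichlet characters modulo $N$, and we read their hypothesis with this convention. The argument in [APS] also needs some such convention, since it passes to congruent eigenpackets defined over larger fields, where the cubic may split.

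## Section 5: Passing to Level Prime to $p$

**Theorem 5.1.** *Let $h>0$, and let $\psi$ be an ordinary eigenpacket occurring in $H^i(\Delta,V_h)$. Then the eigenvalues $\psi(T(\ell,k))$ occur on an eigenclass in $H^i(\Gamma,V_h)$.*

**Proof.** The operator
$$B=[\Delta\pi\Gamma]:H^i(\Delta,V_h)\to H^i(\Gamma,V_h)$$
commutes with the $T(\ell,k)$. So it suffices to show that $B$ does not kill a $\psi$-eigenvector $\xi$.

The composite of $B$ with restriction to $\Delta$ is $U+W$, where $W$ is the sum of the operators of the double cosets $\Delta\pi\gamma\Delta\ne\Delta\pi\Delta$ with $\gamma\in\Gamma$. We claim that $p\mid\delta(\gamma)$ for each of these.

Otherwise both leading minors of $\gamma$ are units at $p$. Then $\gamma=n\gamma'$, with $n$ an integral lower triangular unipotent matrix and $\gamma'$ upper triangular modulo $p$. We have $n\in\Gamma$, hence $\gamma'\in\Delta$, and we also have $\pi n\pi^{-1}\in\Delta$. So $\pi\gamma=(\pi n\pi^{-1})\pi\gamma'$ lies in $\Delta\pi\Delta$, a contradiction.

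By Lemma 1.2, $WU$ is represented on cochains by matrices whose entries are combinations of elements $\sigma_1\pi\gamma\sigma_2$, with $\sigma_1\in\Delta$, $\sigma_2\in\Delta\pi\Delta$ and $p\mid\delta(\gamma)$. Each such element kills $L_h/pL_h$. Indeed, $\sigma_1\pi$ maps this space into the line spanned by $v$, and Lemma 1.1 gives
$$v\gamma\sigma_2\equiv\delta(\gamma)^h\,v\sigma_2\equiv0\pmod{pL_h}.$$
Therefore no eigenvalue of $WU$ on $H^i(\Delta,V_h)$ is a unit.

If $\xi B=0$, then $\xi W=-\xi U$, and so $\xi WU=-\psi(U)^2\xi$. This is impossible, since $\psi(U)$ is a unit. ∎

## Section 6: The Criterion for Rigidity

**Theorem 6.1.** *Let $\varphi_0$ be an ordinary quasicuspidal arithmetic eigenpacket of weight $\lambda(g_0)$, and suppose that $\varphi_0$ is not rigid. Then for every $h\ge0$ with $h\equiv g_0$ modulo $q$, there is a cuspidal eigenpacket $\psi$ of weight $\lambda(h)$ congruent to $\varphi_0$. If $h>0$, the eigenvalues $\psi(T(\ell,k))$ occur in $H^3_{cusp}(\Gamma,V_h)$.*

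**Proof.** Choose $\ell$ such that $\varphi_0(R_\ell)$ is a unit. Let $\psi_1,\dots,\psi_r$ be the arithmetic eigenpackets of weight $\lambda(h)$.

Suppose that one of them, $\psi$, is congruent to $\varphi_0$. Then $\psi(U)$ and $\psi(R_\ell)$ are units. By Lemma 4.1, $\psi$ is cuspidal, and by (A) it occurs in degree $3$. If $h>0$, Theorem 5.1 carries its eigenvalues to $H^3(\Gamma,V_h)$, where they are cuspidal by Lemma 4.1 again. So it remains to show that if no $\psi_j$ is congruent to $\varphi_0$, then $\varphi_0$ is rigid.

In that case choose $t_j\in\mathfrak m_{\psi_j}\setminus\mathfrak m_{\varphi_0}$, and put
$$t=U\,R_\ell\,t_1\cdots t_r .$$
Then $\varphi_0(t)$ is a unit and $H^*(h)^t=0$. By Theorem 2.1, applied in degrees $0$ to $5$, we have $H^*(g)^t=0$ for all but finitely many $g\in\mathcal G$. Hence the set
$$\mathcal F=\{\psi\text{ arithmetic of weight }\lambda(g)\ :\ g\in\mathcal G,\ \psi(t)\text{ is a unit}\}$$
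is finite.

Let $(\varphi,x)$ be an arithmetic deformation of $\varphi_0$ over $A$, of weight $(\chi_1,\chi_2,\chi_3)$. Let $\varphi'$ be the twist of $\varphi$ by $\chi_3^{-1}$, and put $f=\varphi'(t)$. The character $\chi_3$ is trivial at $x$, so $\varphi'_x=\varphi_0$ and $|f(x)|=1$.

We claim that $\varphi'_y\in\mathcal F$ for every arithmetic point $y$ with $|f(y)|=1$. The eigenpacket $\varphi'_y$ is arithmetic, of some weight $(a,g,0)$. It sends $t$ to a unit, and therefore sends $R_\ell$ to a unit. So it is cuspidal, and $a=2g$ by (A).

Moreover, the $q$-th roots of unity in the domain $A$ all lie in $\mathbb Z_p$. So the restriction of $\chi_2/\chi_3$ to the $q$-th roots of unity of $\mathbb Z_p$ is the same at $y$ as at $x$. This gives $g\equiv g_0$ modulo $q$ and proves the claim.

Now let $z\in A$ be a value of $\varphi'$ or of its weight. Since $\mathcal F$ is finite, $z$ takes only finitely many values at these points $y$. Choose a nonzero polynomial $Q\in\mathbb Z_p[X]$ vanishing at those values. Then $Q(z)=0$ by (D).

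The elements $z$ are thus algebraic over $\mathbb Q_p$, so they generate a subfield of the domain $A[1/p]$. This field is finite over $\mathbb Q_p$, because $x$ embeds it in a finite extension. As $\varphi$ is the twist of $\varphi'$ by $\chi_3$, it is a twist deformation. Hence $\varphi_0$ is rigid. ∎

**Remark 6.2.** The condition $h>0$ at level $\Gamma$ does not appear in the statement of [APS, Corollary 8.5]. It is needed in the proof there as well, since [APS, Theorem 7.1] assumes a regular weight.

## Section 7: The Two Examples

As in [APS], an ordinary eigenclass in $H^3_{cusp}(\Gamma,\mathbb C)$ is viewed as an eigenpacket through its ordinary $p$-stabilization. This is an ordinary arithmetic eigenpacket of weight $(0,0,0)$ with the same eigenvalues for the $T(\ell,k)$.

**Theorem 7.1** ([APS, Theorem 9.4]). *Both eigenpackets in $H^3_{cusp}(\Gamma_0(89),\mathbb C)$ are $3$-adically rigid. Both eigenpackets in $H^3_{cusp}(\Gamma_0(61),\mathbb C)$ are $5$-adically rigid.*

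**Proof.** Let $\varphi_0$ be one of them. The level is prime, so $\varphi_0$ is ordinary and quasicuspidal by Computational Results 0.1(1) and Remark 4.3. If it were not rigid, Theorem 6.1 with $g_0=0$ and $h=p-1$ would give $H^3_{cusp}(\Gamma_0(N),V_{p-1})\neq0$. This contradicts Computational Results 0.1(2). ∎
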